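# The almost Kähler mass formula from Stokes' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ghosh's formula for the ADM mass of an ALE almost Kähler manifold, which contains the Hein–LeBrun formula for Kähler manifolds. The proof takes place in the given chart at infinity. It consists of differentiating the relation $g(J\cdot,J\cdot)=g$ once and applying Stokes' theorem. It needs decay of only $g-\delta$ and $\partial g$, and it gives an error bound at every large radius.

## 1. Statement and earlier work

Let $(M,g,J)$ be a smooth almost Kähler manifold of dimension $n=2m\ge4$. Thus $J$ is an orthogonal almost complex structure and $\omega=g(J\cdot,\cdot)$ is closed. Let $\nabla$ be the Levi-Civita connection, $s$ the scalar curvature and $s^*=2R(\omega,\omega)$ the star-scalar curvature. Put
$$
s_H=\frac{s+s^*}{2},\qquad \Omega=\frac{\omega^{m-1}}{(m-1)!},\qquad dv=\frac{\omega^m}{m!}.
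$$

We assume that $M$ is asymptotically locally Euclidean (ALE) of order $\tau>0$ in the following weak sense. It is the union of a compact set and an end $\{x\in\mathbb R^n:|x|\ge r_0\}/\Gamma$, where $\Gamma\subset O(n)$ is finite and acts freely on the sphere. On the end, with $r=|x|$,
$$
g_{ij}-\delta_{ij}=O(r^{-\tau}),\qquad \partial_k g_{ij}=O(r^{-\tau-1}). \tag{1}
$$
Let $S_r=\{|x|=r\}$, with Euclidean area element $d\sigma$. Let $\Sigma_r=S_r/\Gamma$, and let $M_r$ be the compact region bounded by $\Sigma_r$. In the normalization of [HL, Gh], the ADM mass is
$$
\mathfrak m(M,g)=\frac{(m-1)!}{4(2m-1)\pi^m}\lim_{r\to\infty}F(r),
\qquad
F(r)=\int_{\Sigma_r}\sum_{i,l}(\partial_ig_{il}-\partial_lg_{ii})\frac{x^l}{r}\,d\sigma .
$$
The real cohomology of $\Sigma_r$ vanishes in degrees $1$ and $2$, so the natural map $\iota:H^2_c(M)\to H^2(M)$ is an isomorphism. Write
$$
\kappa=\big\langle \iota^{-1}c_1(M,J),[\omega]^{m-1}\big\rangle .
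$$

**Theorem.** *(a) As $r\to\infty$,*
$$
F(r)=\int_{M_r}s_H\,dv-\frac{4\pi\kappa}{(m-1)!}+O\big(E(r)\big),
\qquad
E(r)=r^{n-2-2\tau}+r\int_{\Sigma_r}|\nabla J|^2\,d\sigma .
$$

*(b) If $\tau>\frac{n-2}{2}$ and $s,|\nabla J|^2\in L^1$, then the mass exists and*
$$
\mathfrak m(M,g)=\frac{(m-1)!}{4(2m-1)\pi^m}\int_M\frac{s+s^*}{2}\,dv-\frac{\big\langle \iota^{-1}c_1(M,J),[\omega]^{m-1}\big\rangle}{(2m-1)\pi^{m-1}} .
$$

**Earlier work.** The compact analogue of (b) is due to Blair [Bl]. Hein and LeBrun [HL, Theorem C] proved (b) for Kähler metrics. They gave one argument using holomorphic coordinates at infinity, for $m\ge3$, and a second using the coordinate invariance of the mass [Ba, Ch]. LeBrun [L] treated Kähler surfaces under the weak fall-off (1), and Yao [Y] treated asymptotically conical Kähler metrics.

The almost Kähler case is the main theorem of Ghosh [Gh, Theorem 1.4], where decay of all derivatives of $g$ is assumed. His proof, the only one I know of, adapts Witten's argument. It uses the canonical spin$^c$ structure, Gauduchon's description of its Dirac operator, the Lichnerowicz formula and a norm identity for the canonical spinor. It then evaluates Witten's boundary term by Clifford algebra in a moving frame and compares the result with the coordinate expression for the mass.

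**What is new.** The contribution is the proof. As in [HL] and [Gh], we compare the mass with a boundary integral $\int\theta\wedge\omega^{m-1}$. In those papers $\theta$ is a primitive of the Chern–Ricci form. We use only an approximate primitive, the trace of $J$ against the Christoffel symbols. The comparison then reduces to the elementary identity (9) below.

No spinors, adapted frames at infinity or special coordinates are needed. We do not use the coordinate invariance of the mass, and we never need $J$ to converge at infinity. The estimate (a) and the weaker fall-off hypothesis in the almost Kähler case are by-products.

## 2. Preliminaries

### Chern forms

This subsection is standard Chern–Weil theory; compare [GST]. All traces are real traces.

Any connection $D$ on $TM$ gives a $J$-linear connection $\hat D=D-\frac12J(DJ)$. Since $DJ$ anticommutes with $J$, its curvature is
$$
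R^{\hat D}=\tfrac12(R^D-JR^DJ)-\tfrac14\,DJ\wedge DJ .
$$
For a $J$-linear endomorphism $B$ we have $\operatorname{tr}(JB)=2\operatorname{Re}(i\operatorname{tr}_{\mathbb C}B)$. Hence $4\pi c_1$ is represented by the closed form
$$
\gamma_D:=\operatorname{tr}(JR^{\hat D})=\operatorname{tr}(JR^D)-\tfrac14\operatorname{tr}(J\,DJ\wedge DJ). \tag{2}
$$
Replacing $D$ by $D+A$ adds $\frac12(A-JAJ)$ to $\hat D$. The curvature of the determinant line bundle changes by $d$ of the complex trace of this term, so
$$
\gamma_{D+A}=\gamma_D+d\operatorname{tr}(JA). \tag{3}
$$
For the Levi-Civita connection we have the classical pointwise identity behind Blair's formula,
$$
\gamma_\nabla\wedge\Omega=s_H\,dv. \tag{4}
$$
It is quoted in [Gh]. For completeness we prove it in the appendix.

### An integration by parts

The following lemma handles both of the nontrivial error terms. The device of a primitive with linear growth is familiar from the work of Cao–Xavier [CX] and Jost–Zuo [JZ], following Gromov.

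**Lemma.** *Let $\eta$ be a bounded closed $(n-2)$-form on $\{|x|\ge r_0\}\subset\mathbb R^n$. There is a constant $C$ such that, for every $r\ge r_0$ and every smooth $1$-form $\alpha$ defined near $S_r$,*
$$
\Big|\int_{S_r}\alpha\wedge\eta\,\Big|\le Cr\int_{S_r}|d\alpha|\,d\sigma .
$$

*Proof.* In polar coordinates write $\eta=dr\wedge a_r+b_r$, where $a_r,b_r$ are forms on the unit sphere. Closedness means that $db_r=0$ and $\partial_rb_r=da_r$. Since $H^{n-2}(S^{n-1})=0$, we have $b_{r_0}=d\mu$ for some $\mu$. Thus $b_r=d\mu_r$, where
$$
\mu_r=\mu+\int_{r_0}^ra_t\,dt .
$$
On the unit sphere $|a_t|=O(t^{n-3})$, so $|\mu_r|=O(r^{n-2})$. Viewed as an $(n-3)$-form on $S_r$, the form $\mu_r$ therefore has norm $O(r)$. By Stokes' theorem, $\int_{S_r}\alpha\wedge\eta=\int_{S_r}d\alpha\wedge\mu_r$. ∎

## 3. Proof of the theorem

We work in the given chart. Repeated indices are summed, and indices are raised and lowered with $g$, so that $J\partial_i=\omega_i{}^j\partial_j$. An integral over $\Sigma_r$ is $1/|\Gamma|$ times the integral of the lift over $S_r$, so the lemma applies to it.

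The components of $g$, $g^{-1}$ and $J$ are bounded, and $|\partial J|\le C(|\nabla J|+|\partial g|)$. Thus, by (1),
$$
r\int_{S_r}\big(|\partial g|^2+|\partial J|^2\big)\,d\sigma=O(E(r)). \tag{5}
$$

### Step 1. The Chern class as a boundary term

Let $D$ be the flat coordinate connection on the end. Write $\nabla=D+A$ and set $\theta=\operatorname{tr}(JA)$. These objects descend to the quotient because $\Gamma$ acts linearly. By the formula for the Christoffel symbols,
$$
\theta_k=\tfrac12\,\omega^{pj}(\partial_kg_{jp}+\partial_jg_{pk}-\partial_pg_{jk})=-\omega^{pj}\partial_pg_{jk}.
$$

On $M$, write $\gamma_\nabla=\xi+d\beta$, where $\xi$ is closed and compactly supported. Then $\int_M\xi\wedge\Omega=4\pi\kappa/(m-1)!$. For large $r$, identity (4) and Stokes' theorem give
$$
\int_{M_r}s_H\,dv-\frac{4\pi\kappa}{(m-1)!}=\int_{\Sigma_r}\beta\wedge\Omega .
$$
On the end, outside the support of $\xi$, formulas (2) and (3) with $R^D=0$ give
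$$
d(\beta-\theta)=\gamma_D=O(|\partial J|^2).
$$
Apply the lemma with $\alpha=\beta-\theta$ and $\eta=\Omega$, and use (5):
$$
\int_{M_r}s_H\,dv-\frac{4\pi\kappa}{(m-1)!}=\int_{\Sigma_r}\theta\wedge\Omega+O(E(r)). \tag{6}
$$

### Step 2. The boundary term is the ADM flux

Define vector fields $U,V$ on the end by
$$
U_l=g^{pi}(\partial_pg_{il}-\partial_lg_{pi}),\qquad
V_l=\theta(J\partial_l)=-\omega_l{}^k\omega^{pj}\partial_pg_{jk}.
$$
Then $V\lrcorner\,\omega=\theta$, so $V\lrcorner\,dv=\theta\wedge\Omega$. The flux density of $U$ differs from the ADM integrand by $O(|g-\delta|\,|\partial g|)$, so
$$
\int_{\Sigma_r}U\lrcorner\,dv=F(r)+O(r^{n-2-2\tau}). \tag{7}
$$

To compare $U$ with $V$, differentiate the compatibility relation $g_{il}=g^{jk}\omega_{ij}\omega_{lk}$:
$$
\partial_pg_{il}+\omega_i{}^j\omega_l{}^k\,\partial_pg_{jk}
=\omega_l{}^j\,\partial_p\omega_{ij}+\omega_i{}^j\,\partial_p\omega_{lj}. \tag{8}
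$$
Contracting (8) with $g^{pi}$ gives
$$
g^{pi}\partial_pg_{il}-V_l=g^{pi}\omega_l{}^j\,\partial_p\omega_{ij}+\omega^{pj}\partial_p\omega_{lj}.
$$
Contracting (8) with $g^{il}$ instead, and renaming indices, gives
$$
g^{pi}\partial_lg_{pi}=\omega^{pj}\partial_l\omega_{pj}=2\,\omega^{pj}\partial_p\omega_{lj}.
$$
The last equality holds because $d\omega=0$, that is, $\partial_l\omega_{pj}=\partial_p\omega_{lj}-\partial_j\omega_{lp}$. Subtract the second contraction from the first and raise $l$:
$$
\boxed{\;U^l-V^l=\big(g^{pi}\omega^{lj}-g^{li}\omega^{pj}\big)\,\partial_p\omega_{ij}.\;} \tag{9}
$$

The coefficient in (9) is skew in $l$ and $p$, and this lets us use the lemma again. Write $dv=\sqrt{\det g}\,dx$, and let $\eta_{lp}$ be the constant $(n-2)$-form $\partial_p\lrcorner(\partial_l\lrcorner\,dx)$. For any function $u$,
$$
du\wedge\eta_{lp}=\big((\partial_pu)\,\partial_l-(\partial_lu)\,\partial_p\big)\lrcorner\,dx .
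$$
So (9) says that
$$
(U-V)\lrcorner\,dv=\alpha^{lp}\wedge\eta_{lp},
\qquad
\alpha^{lp}=\sqrt{\det g}\;g^{pi}\omega^{lj}\,d(\omega_{ij}).
$$
Here
$$
d\alpha^{lp}=d\big(\sqrt{\det g}\;g^{pi}\omega^{lj}\big)\wedge d(\omega_{ij})=O\big(|\partial g|^2+|\partial J|^2\big).
$$
By the lemma and (5), $\int_{\Sigma_r}(U-V)\lrcorner\,dv=O(E(r))$. Together with (6) and (7), this proves (a).

### Step 3. The limit

Assume the hypotheses of (b). The limit of $F(r)$ exists for the usual reason [Ba, Ch]. Both $s$ and $\operatorname{div}_gU$ have the form
$$
g^{jl}g^{pi}(\partial_j\partial_pg_{il}-\partial_j\partial_lg_{pi})+O(|\partial g|^2),
$$
and $|\partial g|^2$ is integrable because $2\tau+2>n$. Hence $\operatorname{div}_gU$ is integrable on the end, and $F(r)$ converges by (7) and the divergence theorem.

The function $s_H=s+\frac14|\nabla J|^2$ is integrable too; see (A2) below. Finally,
$$
\int_{r_0}^\infty\Big(\int_{\Sigma_r}|\nabla J|^2d\sigma\Big)dr<\infty,
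\qquad\text{whereas}\qquad
\int_{r_0}^\infty \frac{dr}{r}=\infty .
$$
So there are radii $r_k\to\infty$ with $r_k\int_{\Sigma_{r_k}}|\nabla J|^2d\sigma\to0$, and hence $E(r_k)\to0$. Passing to the limit in (a) along these radii gives
$$
\lim_{r\to\infty}F(r)=\int_Ms_H\,dv-\frac{4\pi\kappa}{(m-1)!}.
$$
Multiplying by $(m-1)!/\big(4(2m-1)\pi^m\big)$ proves (b). ∎

## Appendix. The classical identity (4)

Nothing in this appendix is new; see [Bl] and [AD, §§3.3–3.4]. Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and let $(e_a)$ be an orthonormal basis at a point. Endomorphisms carry the Hilbert–Schmidt norm. By definition and the first Bianchi identity,
$$
s^*=\tfrac12\sum_a\operatorname{tr}\big(JR(e_a,Je_a)\big)=\sum_{a,b}g\big(R(e_a,e_b)Je_b,Je_a\big).
$$
We first prove
$$
\nabla_{JX}J=-J\nabla_XJ, \tag{A1}
$$
$$
s^*-s=\tfrac12|\nabla J|^2. \tag{A2}
$$

*Proof of (A1).* Let $T(X,Y,Z)=g((\nabla_XJ)Y,Z)$, extended complex-linearly. Since $\nabla_XJ$ anticommutes with $J$, the tensor $T$ vanishes when one of $Y,Z$ has type $(1,0)$ and the other has type $(0,1)$. The cyclic sum of $T$ is $d\omega=0$. So $T$ also vanishes when $Y,Z$ have the same type and $X$ has the opposite type. Thus $T$ has only components in which all three arguments have the same type. Therefore $T(JX,Y,Z)=T(X,Y,JZ)$, which is (A1).

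*Proof of (A2).* Since $*\omega=\Omega$ is closed, $\nabla^i\omega_{ik}=0$. Differentiating $\omega^{jk}\omega_{ik}=\delta^j_i$ then gives $\omega^{jk}\nabla_j\omega_{ik}=0$. Apply $\nabla^i$:
$$
0=\nabla^i\omega^{jk}\,\nabla_j\omega_{ik}+\omega^{jk}[\nabla^i,\nabla_j]\,\omega_{ik}.
$$
The first term is $\frac12|\nabla J|^2$, because $\nabla_j\omega_{ik}-\nabla_k\omega_{ij}=\nabla_i\omega_{jk}$. The second is
$$
\sum_{a,b}g\big([R(e_a,e_b),J]e_a,Je_b\big)=s-s^*.
$$

*Proof of (4).* Put $B=\nabla_XJ$, which is skew and anticommutes with $J$. By (A1),
$$
(\nabla J\wedge\nabla J)(X,JX)=[B,-JB]=2JB^2 .
$$
Hence $\operatorname{tr}(J\,\nabla J\wedge\nabla J)(X,JX)=2|\nabla_XJ|^2$. By (2) and (A2),
$$
\gamma_\nabla\wedge\Omega=\tfrac12\sum_a\gamma_\nabla(e_a,Je_a)\,dv=\big(s^*-\tfrac14|\nabla J|^2\big)\,dv=s_H\,dv. \qquad\blacksquare
$$
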